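\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}

\begin{document}

\title{Upper and lower bounds for higher order unknotting numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan, Ogita and Yasuhara proved that the finite type invariants of a $C_{k+1}$-trivial knot can be matched, up to any degree, by a knot with $C_k$-unknotting number at most $k!$. We sharpen this in two ways.
First, we lower the bound to $2(k-1)!$ for all $k\ge2$, and to $k!/(\log k)^{\alpha k}$ for any $\alpha<5/4$ and all large $k$.
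Second, we show that no bound polynomial in $k$ is possible.
Together, these results improve Zagier's bound on the number of finite type invariants by a superexponential factor.
\end{abstract}

\maketitle

\section{Introduction}

Habiro's $C_k$-moves form a sequence of local moves on knots which starts with the crossing change and the $\Delta$-move. A knot $K$ is \emph{$C_k$-trivial} if it can be unknotted by $C_k$-moves, and the least number of moves required is its \emph{$C_k$-unknotting number} $u_k(K)$. By the theorem of Goussarov and Habiro \cite{Go,Ha}, $C_k$-triviality is decided by the finite type invariants of degree $<k$.

How much do finite type invariants say about the value of $u_k$? Those of degree $k$ give lower bounds, since a move changes each of them by a bounded amount \cite{OT}. For the higher degrees, the case $k=1$ was settled by Ohyama, Taniyama and Yamada \cite{OTY,Oh}, and the case $k=2$ by H.~Yamada \cite{Ya}. The case $k=3$ was studied in \cite{OY}, and an analogue of the case $k=1$ for links in \cite{BDMV}. Recently Meilhan, Ogita and Yasuhara treated all orders.

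\begin{thm}\label{thm:MOY}\cite[Thm.~1]{MOY}
For every $C_{k+1}$-trivial knot $K$ and every $n$, some knot $J$ with $u_k(J)\le k!$ has the same finite type invariants of degree $\le n$ as $K$.
\end{thm}

Let $N(k)$ be the smallest integer that can replace $k!$ in this statement. We bound $N(k)$ from above and from below, and deduce a bound on the number of finite type invariants.

\subsection{The upper bound}

Our main result is the following.

\begin{thmintro}\label{thm:upper}
For all $k\ge 2$ we have $N(k)\le 2(k-1)!$. Moreover, for every $\alpha<5/4$ and all sufficiently large $k$,
$$N(k)\le \frac{k!}{(\log k)^{\alpha k}}.$$
\end{thmintro}

The first bound is smaller than $k!$ for every $k\ge3$. The second is eventually smaller than $k!/C^k$ for every constant $C$.

As in \cite{OTY,Oh,Ya,MOY}, the proof fixes a reservoir of $C_k$-moves and then corrects the invariants one degree at a time without adding moves. The reservoir of \cite{MOY} has one move for each permutation of $k$ letters. We show that it is enough to start from a set of trees which generates all the others under the rule that two terms of an IHX or STU relation give the third. We then find a small set of this kind by filtering Jacobi diagrams by their number of disjoint cycles.

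\begin{rem}
Like that of \cite{MOY}, our proof allows any knot $M$ in place of the unknot. If $K$ is $C_{k+1}$-equivalent to $M$, the bounds of Theorem \ref{thm:upper} apply to the number of $C_k$-moves between $J$ and $M$; see Proposition \ref{prop:crit}.
\end{rem}

\subsection{The lower bound}

For $m\ge2$, let $p_m$ be the dimension of the space of primitive rational finite type invariants of degree $m$, modulo those of lower degree.

\begin{thmintro}\label{thm:lower}
For every $k\ge1$ there is a $C_{k+1}$-trivial knot $K$ such that every knot $J$ with the same finite type invariants of degree $\le k+1$ as $K$ satisfies
$$u_k(J)\ge p_{k+1}\Big/\binom{k+1}{2}.$$
In particular $N(k)\ge p_{k+1}/\binom{k+1}{2}$.
\end{thmintro}

Dasbach \cite{Da} proved that $p_m$ grows faster than $e^{c\sqrt m}$ for every $c<\pi\sqrt{2/3}$. This gives the following.

\begin{corintro}\label{cor:lower}
For every $c<\pi\sqrt{2/3}$ and all sufficiently large $k$, we have $N(k)\ge e^{c\sqrt k}$.
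\end{corintro}

So the invariants of degree $k+1$ do carry information about $u_k$, and no polynomial in $k$ can replace $k!$ in Theorem \ref{thm:MOY}.

\subsection{The number of finite type invariants}

Let $a_m$ be the dimension of the space of rational finite type invariants of degree $\le m$, modulo those of degree $<m$. Upper bounds for $a_m$ were given by Chmutov and Duzhin \cite{CD}, Ng \cite{Ng}, Stoimenow \cite{St}, and Bollob\'as and Riordan \cite{BR}. The best one known to us is Zagier's bound $a_m=O\big(m!\sqrt m\,(6/\pi^2)^m\big)$ \cite{Za}; see \cite[\S14.5]{CDM} for the history. Theorems \ref{thm:upper} and \ref{thm:lower} combine to improve it.

\begin{corintro}\label{cor:dim}
For every $\alpha<5/4$ and all sufficiently large $m$, we have $a_m\le m!/(\log m)^{\alpha m}$.
\end{corintro}

We do not determine the growth rate of $N(k)$. By Theorem \ref{thm:lower}, lowering the second bound of Theorem \ref{thm:upper} would also lower this bound on the number of invariants.

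\section{Preliminaries: diagrams and $C_k$-moves}\label{sec:prelim}

Knots are oriented, and finite type invariants take values in arbitrary abelian groups unless stated otherwise.

\subsection{Jacobi diagrams}

In the free abelian group on knot types, let $\F_m$ be the subgroup spanned by the singular knots with $m$ double points. As usual, a double point stands for a positive crossing minus a negative one. Two knots $K,J$ share all finite type invariants of degree $<m$ if and only if $K-J\in\F_m$.

A \emph{diagram} of degree $m$ is a graph with $2m$ vertices, each univalent or trivalent. Loops and multiple edges are allowed. The univalent vertices, or \emph{legs}, are attached to distinct points of an oriented circle, and every component has a leg. Each trivalent vertex carries a cyclic orientation. The words \emph{connected}, \emph{cycle} and \emph{tree} always refer to the graph without the circle. A tree is \emph{linear} if all its trivalent vertices lie on a path between two legs, called its \emph{ends}. We use two relations.
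\begin{itemize}
\item[STU.] Let $F_S$ have a leg adjacent to a trivalent vertex. Delete both, and attach the two freed half-edges to the circle in place of the leg. The two possible orders give diagrams $F_T$ and $F_U$, and $F_S=\pm(F_T-F_U)$.
\item[IHX.] Take an edge joining two distinct trivalent vertices. The three ways of distributing the four adjacent half-edges between these vertices, two to each, give diagrams whose signed sum is zero.
\end{itemize}

Let $\A_m$ be the abelian group generated by the diagrams of degree $m$ modulo STU. By \cite[Thm.~6]{BN}, whose proof involves no division, $\A_m$ is the group of chord diagrams modulo the four-term relation, IHX holds in $\A_m$, and reversing the orientation of a vertex changes the sign of a diagram. We therefore ignore vertex orientations when signs do not matter. Sending a chord diagram to a singular knot that realizes it defines a homomorphism
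$$\phi:\A_m\to\F_m/\F_{m+1},$$
which kills the chord diagrams with an isolated chord. The same notions apply to tangles in a ball, and they are compatible with gluing.

\subsection{$C_k$-moves}

We use the inductive description of \cite[\S\S1--2]{TY}. A $C_k$-move exchanges two trivial tangles $t_0,t_1$ with $k+1$ strings in a ball. A $C_1$-move is a crossing change. A $C_{k+1}$-move is the \emph{double} of a $C_k$-move along a string: in both tangles, with the same framing, that string is replaced by two hairpins hooked together. These moves are Brunnian: $t_0$ and $t_1$ become isotopic when any string is deleted.

To each move corresponds a tree with one leg on each string. It is a single edge for $k=1$, and doubling replaces a leg by a fork. As in \cite{MOY}, we only count the moves whose tree is linear. There are finitely many such moves for each $k$.

\begin{thm}\label{thm:GH}\cite{Go,Ha}
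Two knots $K$ and $J$ are related by a sequence of $C_m$-moves if and only if $K-J\in\F_m$.
\end{thm}

For this formulation, see \cite[Thm.~1.7 and Cor.~2.3]{TY}. The next lemma is also known \cite{OT}, \cite[\S8.2]{Ha}. We include a proof because we need it for tangles.

\begin{lem}[Leading term]\label{lem:lead}
Let $(t_0,t_1)$ be a $C_k$-move with tree $T$, and orient the strings. Then $t_1-t_0$ lies in $\F_k$, and its class modulo $\F_{k+1}$ is $\pm\phi(T)$. Reversing one string changes the sign.
\end{lem}

\begin{proof}
The case $k=1$ is clear. Let $(t_0',t_1')$ be the double of $(t_0,t_1)$ along a string $s$. Let $\Delta$ be the operation that replaces $s$ by two oppositely oriented parallel copies, with the framing used for the double. It preserves the filtration, since it turns a crossing change into a sequence of crossing changes in the same small ball.

We have $t_i'=c\cdot\Delta t_i$, where $c$ is a fixed piece near one end of $s$, in which the two copies are joined into a hairpin hooked to a short new string. One crossing change turns $c$ into a piece $c'$ where the hairpin is free. The hairpin can then be retracted, so $c'\cdot\Delta t_0=c'\cdot\Delta t_1$ by the Brunnian property. Hence
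$$t_1'-t_0'=(c-c')\cdot\Delta(t_1-t_0)\in\F_{k+1}.$$
Expand $T$ by STU relations on a string other than $s$. Each resulting chord diagram has a single endpoint on $s$, which $\Delta$ replaces by the difference of its two lifts. The chord given by $c-c'$ ends at the tip of the hairpin, between these lifts. By STU, the result is $T$ with its leg on $s$ replaced by a fork, as required.

Finally, any given string carries a single endpoint in a suitable expansion of $T$. Reversing that string changes the sign of exactly one double point.
\end{proof}

So a $C_m$-move changes a knot by $\pm\phi(T)$ modulo $\F_{m+1}$, for some linear tree $T$ of degree $m$. Every such $T$ occurs with both signs on every knot. Indeed, we can pull $m+1$ short arcs of the knot into a ball where they form $t_0$, in any order and with any orientations.

\section{A criterion for reservoirs}\label{sec:crit}

In this section and the next, $k\ge2$.

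\begin{defi}
A \emph{triple} consists of the three terms of an IHX or STU relation of degree $k$, provided that all three are connected. The terms need not be distinct. A set of connected diagrams is \emph{saturated} if, whenever it contains two terms of a triple, it contains the third. We write $\langle\B\rangle$ for the smallest saturated set containing $\B$.
\end{defi}

\begin{prop}\label{prop:crit}
Let $\B$ be a set of linear trees of degree $k$ such that $\langle\B\rangle$ contains all linear trees of degree $k$. Let $K$ and $M$ be knots with $K-M\in\F_{k+1}$. Then for every $n$ there is a knot $J$, obtained from $M$ by $2|\B|$ $C_k$-moves, with $K-J\in\F_{n+1}$. In particular $N(k)\le2|\B|$.
\end{prop}

The proof rests on one geometric lemma and one diagrammatic lemma.

\subsection{Realizing grafts}

A \emph{presentation} for a knot type $M$ is a representative of $M$ together with disjoint balls $D_1,\dots,D_r$, each meeting it in the tangle $t_0$ of a $C_k$-move. Its \emph{result} is the knot obtained by performing all $r$ moves. Each ball $D_j$ determines a linear tree $T_j$ of degree $k$, with legs on the circle.

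Let $T$ be a tree of degree $k$. A \emph{graft} of $T$ is a diagram obtained by adding a uni-trivalent tree $X$ to $T$. One univalent vertex of $X$ is attached to an edge of $T$ incident to a leg, and all the others are attached to the circle, in arbitrary positions.

The following lemma plays the role of the technical lemma of \cite[\S2.2]{MOY}. We need it at every leg of the tree.

\begin{lem}[Grafting]\label{lem:graft}
Let $J$ be the result of a presentation for $M$, let $P$ be a graft of degree $m$ of one of its trees $T_j$, and let $\varepsilon=\pm1$. There is a presentation for $M$ with the same trees whose result $J'$ satisfies $J'-J\equiv\varepsilon\,\phi(P)$ modulo $\F_{m+1}$.
\end{lem}

\begin{proof}
Set $d=m-k$, so that $X$ has $d$ legs on the circle. Let $s$ be the string in $D_j$ corresponding to the edge where $X$ is attached. As $t_0$ is trivial, $s$ and an arc of $\partial D_j$ bound a disk in $D_j$ disjoint from the other strings. Extend this disk by a short band $b$ outside $D_j$, whose two sides lie on $M$.

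Choose $d$ points of $M$, away from the balls and from $b$, in the positions of the legs of $X$. Thickening a tree that joins these points to $b$, we get a ball $E$ disjoint from all the $D_i$. It meets $M$ in a trivial braid with $d+2$ strands, the last two being the sides of $b$.

Let $\Pi$ be the group of pure braids on $d+1$ strands whose first $d$ strands are vertical. It is free on the standard generators $x_1,\dots,x_d$, where $x_a$ links the last strand with the $a$th. For $g\in\Pi$, reroute the band $b$ inside $E$ along the last strand of $g$, with the blackboard framing. This does not change the type of $M$, because the disk and the band can be retracted. We thus get a presentation for $M$ with the same trees. Let $J(g)$ be its result, and let $J^0(g)$ be the knot obtained by performing all its moves except the one in $D_j$. The same retraction shows that $J^0(g)$ does not depend on $g$. Extending $\Psi(g)=J(g)-J^0(g)$ linearly to $\Z\Pi$, we obtain
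$$J(g)-J=\Psi(g-1).$$

When the last strand is replaced by the two sides of $b$, the element $x_a-1$ becomes a signed sum of two singular braids. Each has one double point, between the $a$th strand and one side of $b$. The signs are opposite, since the two sides have opposite orientations. Applying Lemma \ref{lem:lead} in $D_j$, we get $\Psi(I^e)\subset\F_{k+e}$ for all $e$, where $I$ is the augmentation ideal of $\Z\Pi$.

The two sides of $b$ lie just before and just after the leg of $T_j$ on $s$. So for any ordering $a_1,\dots,a_d$ of $1,\dots,d$, applying STU $d$ times gives
$$\Psi\big((x_{a_1}-1)\cdots(x_{a_d}-1)\big)\equiv\eta\,\phi\big(T_j(a_1,\dots,a_d)\big)\pmod{\F_{m+1}}.$$
Here $T_j(a_1,\dots,a_d)$ is $T_j$ with $d$ new edges, attached in this order along the edge of that leg and ending at the chosen points. The sign $\eta$ does not depend on the ordering.

Now let $g$ be the iterated commutator of $x_1,\dots,x_d$ bracketed according to the rooted tree $X$. Modulo $I^{d+1}$, the element $g^{\pm1}-1$ is $\pm$ the corresponding Lie bracket of the $x_a-1$. By IHX, the resulting signed sum of diagrams $T_j(a_1,\dots,a_d)$ equals $\pm P$. So one of $J(g)$ and $J(g^{-1})$ is the required knot.
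\end{proof}

\subsection{Lifting relations to higher degrees}

\begin{lem}[Lifting]\label{lem:lift}
Let $\B$ be as in Proposition \ref{prop:crit} and let $m>k$. In $\A_m$, every linear tree is an integer combination of grafts of elements of $\B$.
\end{lem}

\begin{proof}
For a connected diagram $F$ of degree $k$, let $V(F)\subset\A_m$ be the subgroup generated by the following diagrams $F\cup X$. Here $X$ is a uni-trivalent tree of degree $m-k$, whose univalent vertices we call \emph{feet}. Each foot is attached either to the circle or to an interior point of an edge of $F$, and \emph{at least one foot lies on $F$}.

Feet can be moved in two ways.
\begin{enumerate}
\item By IHX, a foot next to a trivalent vertex of $F$ can be pushed through it. This gives two diagrams, with the foot on either of the other two half-edges.
\item By STU, a foot on the circle next to a leg of $F$ can be pushed past this leg. This gives one diagram with the foot on the other side, and one with the foot on the edge of the leg.
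\end{enumerate}
Neither move decreases the number of feet on $F$.

We claim that $V(F)\subset V(F')+V(F'')$ whenever $F,F',F''$ form a triple, in any order. Take a generator $F\cup X$. If the relation is IHX, use (1) to clear the middle edge of feet. If it is STU and $F=F_S$, use (1) to clear the edge of the leg concerned. If it is STU and $F$ is $F_T$ or $F_U$, use (2) to clear the arc between the two legs concerned. In each case $F\cup X$ becomes a combination of generators of $V(F)$ with no foot in the region where the relation takes place. The relation then applies to each of them and gives $\pm F'\cup X\pm F''\cup X$. This proves the claim.

It follows that the diagrams $F$ with $V(F)\subset\sum_{B\in\B}V(B)$ form a saturated set. Hence this inclusion holds for every linear tree $F$ of degree $k$.

A linear tree of degree $m$ is a graft of the linear tree spanned by its first $k+1$ legs, counted from one end. It therefore lies in $\sum_{B\in\B}V(B)$.

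It remains to see that $V(B)$ is generated by grafts of $B$. Using (1), push the feet on $B$ away from a fixed trivalent vertex until they all lie on edges incident to legs. In each resulting diagram, keep one foot which is the farthest from the leg on its edge. Move all the other feet to the circle by STU, starting with those closest to it. The diagrams obtained are grafts of $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Take a presentation for $M$ with two balls for each $B\in\B$, whose moves have leading terms $\phi(B)$ and $-\phi(B)$. Its result $J_k$ satisfies $J_k-M\in\F_{k+1}$, so $K-J_k\in\F_{k+1}$.

Let $m>k$, and suppose that a presentation with these trees has a result $J_{m-1}$ with $K-J_{m-1}\in\F_m$. By Theorem \ref{thm:GH} and Lemma \ref{lem:lead}, we have $K-J_{m-1}\equiv\phi(x)$ modulo $\F_{m+1}$, where $x$ is an integer combination of linear trees of degree $m$. By Lemma \ref{lem:lift}, $x$ is a signed sum of grafts of elements of $\B$. Applying Lemma \ref{lem:graft} once for each term, we get a presentation with the same trees whose result $J_m$ satisfies $K-J_m\in\F_{m+1}$. The proposition follows by induction.
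\end{proof}

\section{The upper bound: proof of Theorem \ref{thm:upper}}\label{sec:upper}

\subsection{Linear trees}\label{sec:lin}

Let $\pi$ be a path or a cycle in a connected diagram $F$, passing through a trivalent vertex $w$. Suppose that the third edge at $w$ leads to a trivalent vertex $w'$ not on $\pi$. In the other two terms of the IHX relation along $ww'$, the vertex $w$ is replaced by two consecutive vertices of $\pi$. These carry the two remaining half-edges at $w'$, in either order. We call the passage from $F$ to these two diagrams an \emph{expansion}. Repeated expansions along the path between two legs give the following standard fact.

\begin{lem}\label{lem:tree}
A tree of degree $k$ with two chosen legs lies in the saturation of a set of at most $2^k$ linear trees having these legs as ends.
\end{lem}

Choose the two legs to be consecutive on the circle. There are at most $(k-1)!$ linear trees of degree $k$ with consecutive ends. So Proposition \ref{prop:crit} gives $N(k)\le2(k-1)!$, which is the first assertion of Theorem \ref{thm:upper}.

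\begin{rem}
For small $k$ one can do better. Number the legs along the circle, and write a tree by listing its legs from one end to the other. For $k=3$ the trees $01|23$, $03|12$ and $02|13$ form a triple, and the first two differ by a rotation. So $N(3)\le2$ (compare \cite{OY}). For $k=4$ the trees are, up to rotation, $12|0|34$, $13|0|24$ and $14|0|23$. The triple $12|0|34$, $01|2|34$, $02|1|34$ consists of two copies of the first and one of the third. So $N(4)\le4$, where Theorem \ref{thm:MOY} gives $24$.
\end{rem}

For the second assertion we pass through diagrams with many cycles. The next lemma lets us return to linear trees at an exponential cost. Its proof is postponed to Appendix \ref{sec:A}.

\begin{lem}\label{lem:open}
Every connected diagram of degree $k$ lies in the saturation of a set of at most $288^k$ linear trees.
\end{lem}

\subsection{Disjoint cycles}

Let $F$ be a connected diagram of degree $k$, and let $\ell=\ell(F)$ be the first Betti number of its graph. Then $F$ has $k+1-\ell$ legs, so $\ell\le k$. Let $L=L(F)\le\ell$ be the largest number of pairwise vertex-disjoint cycles in $F$. Let $\lambda(F)$ be the least total length of a system of $L$ such cycles, and call a system \emph{optimal} if it attains this length.

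We say that $F'$ is \emph{simpler} than $F$ if $(-\ell,-L,\lambda)$ is lexicographically smaller for $F'$ than for $F$. There are finitely many diagrams of degree $k$, so we can argue by induction on this order.

Let $\C$ be an optimal system in $F$. Each vertex of a cycle of $\C$ has one half-edge not on that cycle, which we call a \emph{spoke}. A \emph{shuffle} of $(F,\C)$ is a diagram obtained by permuting the legs along the circle and the spokes along each cycle of $\C$. The pair $(F,\C)$ is \emph{reduced} if none of its shuffles is simpler than $F$.

Let $\overline F$ be the abstract graph obtained by collapsing each cycle of $\C$ to a marked vertex, called a \emph{hub}, and forgetting the circle. Two pairs with isomorphic marked graphs are shuffles of each other. For each marked graph that comes from a reduced pair, choose one such pair. Let $\G$ be the set of diagrams chosen.

The next proof uses the familiar fact that the spokes of a cycle commute modulo shorter cycles; see for instance \cite{BN,GN}.

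\begin{lem}\label{lem:gen}
The set $\langle\G\rangle$ contains every connected diagram of degree $k$.
\end{lem}

\begin{proof}
Assume that $\langle\G\rangle$ contains all diagrams simpler than $F$, and let $\C$ be an optimal system in $F$.

Two shuffles which differ by a transposition of adjacent legs are two terms of an STU triple. The third term has Betti number $\ell(F)+1$. Two shuffles which differ by a transposition of adjacent spokes are two terms of an IHX triple. The third term has Betti number $\ell(F)$, and contains $L(F)$ disjoint cycles of total length $\lambda(F)-1$. In both cases the third term is simpler than $F$.

So if $\langle\G\rangle$ contains one shuffle of $(F,\C)$, it contains all of them, including $F$. It does contain one: either some shuffle is simpler than $F$, or the pair is reduced and some shuffle belongs to $\G$.
\end{proof}

We next show that a reduced pair has many cycles. The packing argument at the end of the proof is classical, and goes back to Erd\H os and P\'osa \cite{EP}.

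\begin{lem}\label{lem:many}
There is a function $\rho=\rho(k)=(4+o(1))\log k/\log\log k$ such that $\ell\le\rho L$ for every reduced pair of sufficiently large degree $k$.
\end{lem}

\begin{proof}
If $L=0$ then $\ell=0$, so assume $L\ge1$. Delete the edges of the cycles of $\C$. Since $L$ is maximal, what remains is a uni-trivalent forest with $2k$ vertices. If it has $t$ components, it has $k+t$ univalent vertices. Of these, $k+1-\ell$ are legs, and the other $\ell+t-1$ lie on cycles of $\C$.

In each component, pair up the vertices of the latter kind, leaving out at most one. Do so in a way that minimizes the total length of the connecting paths. These paths are edge-disjoint, since two paths sharing an edge could be re-paired into shorter ones. They are then vertex-disjoint, as valences are at most $3$. In all we get at least $(\ell-1)/2$ disjoint paths. Let $H$ be the multigraph whose vertices are the $L$ cycles of $\C$ and whose edges are these paths.

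We claim that $H$ has at most $L$ edge-disjoint cycles. Given a family of edge-disjoint cycles in $H$, each passage of one of them through a vertex of $H$ uses two spokes. These pairs of spokes are disjoint. Choose a shuffle in which the two spokes of every pair are adjacent. In this shuffle, the paths and the edges between paired spokes form vertex-disjoint cycles, one for each member of the family. As $(F,\C)$ is reduced, there are at most $L$ of them.

Let $D\ge2$ be an integer. A multigraph with $L$ vertices and more than $DL$ edges has a subgraph of minimal valence greater than $D$, found by repeatedly deleting vertices of valence at most $D$. Put $r=\lfloor\log L/\log D\rfloor+1$. In this subgraph, at least $D^r>L$ non-backtracking walks of length $r$ start at any vertex. Two of them end at the same vertex, so there is a cycle of length at most $2r$.

Remove the edges of such cycles from $H$, one cycle at a time, until at most $DL$ edges remain. By the claim this takes at most $L$ steps. Therefore
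$$\frac{\ell-1}2\le DL+L\Big(\frac{2\log k}{\log D}+2\Big).$$
We may thus take $\rho=2D+5+4\log k/\log D$, with $D=\lfloor\log k/(\log\log k)^2\rfloor$.
\end{proof}

\subsection{Counting}

\begin{lem}\label{lem:count}
We have $\log|\G|\le k\log k-\big(\tfrac54-o(1)\big)k\log\log k$.
\end{lem}

\begin{proof}
Fix $\ell$ and $L$. The graph $\overline F$ is connected, has at most $2k$ vertices, and has Betti number $\ell-L$. Each of its cycles passes through a hub, by the maximality of $L$. So we can turn it into a tree by detaching $\ell-L$ half-edges from hubs, each time creating a new univalent vertex.

This tree has at most $3k$ vertices, of three kinds: hubs, new vertices and the rest. There are at most $4^v$ trees with $v$ vertices, hence at most $2\cdot12^{3k}$ such labelled trees. We recover $\overline F$ by choosing a hub for each new vertex. So the number of marked graphs with the given $\ell$ and $L$ is at most
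$$2\cdot12^{3k}\,L^{\ell-L},$$
where $0^0=1$.

Put $L_0=k/\rho$. We claim that $L^{\ell-L}\le L_0^{k-L_0}$ for every reduced pair, when $k$ is large. If $L\le L_0$, Lemma \ref{lem:many} gives $\ell-L\le(\rho-1)L\le k-L_0$, and the claim follows. If $L\ge L_0$, then $L^{\ell-L}\le L^{k-L}$. The function $(k-x)\log x$ decreases on $[L_0,k]$, because its derivative there is at most $\rho-1-\log L_0<0$. This proves the claim.

There are at most $(k+1)^2$ pairs $(\ell,L)$. Hence
$$\log|\G|\le O(k)+\Big(k-\frac k\rho\Big)(\log k-\log\rho).$$
The lemma follows, since $\log\rho=(1+o(1))\log\log k$ and $(\log k)/\rho=(\frac14+o(1))\log\log k$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:upper}. Lemma \ref{lem:open} provides a set $\B$ of at most $288^k|\G|$ linear trees with $\G\subset\langle\B\rangle$. By Lemma \ref{lem:gen}, $\langle\B\rangle$ contains all connected diagrams of degree $k$. Proposition \ref{prop:crit} and Lemma \ref{lem:count} then give
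$$\log N(k)\le\log\big(2\cdot288^k|\G|\big)\le k\log k-\big(\tfrac54-o(1)\big)k\log\log k.$$
Since $k\log k=\log k!+O(k)$, this is the second assertion. \qed

\section{The lower bound: proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $Z(K)$ be the class of a knot $K$ modulo $\F_{k+2}$, tensored with $\Q$. It depends only on the finite type invariants of $K$ of degree $\le k+1$.

\begin{lem}\label{lem:affine}
There is a finite collection of affine subspaces, each of dimension at most $\binom{k+1}2$, whose union contains $Z(K')-Z(K)$ whenever $K$ and $K'$ differ by a $C_k$-move.
\end{lem}

\begin{proof}
Write $K=s\cup t_0$ and $K'=s\cup t_1$, where $s$ is a tangle with $k+1$ strings in the complementary ball. There are finitely many choices for the move, for its direction, and for the way in which the oriented strings of $s$ join their endpoints. Fix these choices. They determine a tree $T$ of degree $k$ on the circle, and the strings of $s$ correspond to the $k+1$ arcs between its legs. Put $f(s)=Z(s\cup t_1)-Z(s\cup t_0)$.

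Any two tangles $s$ of the given kind are related by crossing changes. By Lemma \ref{lem:lead}, a crossing change between strings $a$ and $b$ changes $f(s)$ by $\pm\phi(T_{ab})$, where $T_{ab}$ is $T$ with an extra chord joining the arcs $a$ and $b$. If $a=b$, this chord is isolated and the change is zero. So all values of $f$ lie in one translate of the span of the $\binom{k+1}2$ vectors $\phi(T_{ab})$ with $a\ne b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $r$ be the largest integer with $r\binom{k+1}2<p_{k+1}$. By Lemma \ref{lem:affine}, the classes $Z(J)$ of the knots with $u_k(J)\le r$ lie in a finite union of affine subspaces of dimension less than $p_{k+1}$.

Let $\Lambda$ be the group generated by the rational classes $\phi(T)$, where $T$ ranges over the linear trees of degree $k+1$. By Lemma \ref{lem:open}, these trees span all connected diagrams of degree $k+1$. The connected diagrams span the primitive part of $\A_{k+1}\otimes\Q$, and $\phi\otimes\Q$ is injective on this part by Kontsevich's theorem, since $k+1\ge2$; see \cite{BN}. So $\Lambda$ is a lattice of rank $p_{k+1}$.

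By the observation following Lemma \ref{lem:lead}, successive $C_{k+1}$-moves on the unknot $O$ realize every point of $Z(O)+\Lambda$. A lattice cannot be covered by finitely many affine subspaces of dimension less than its rank. So there is a $C_{k+1}$-trivial knot $K$ such that $Z(K)\ne Z(J)$ for every $J$ with $u_k(J)\le r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Choose $\beta$ with $\max(\alpha,0)<\beta<5/4$, and put $h(x)=x/(\log(x+3))^\beta$. This function is increasing for $x\ge1$. By Theorems \ref{thm:upper} and \ref{thm:lower}, there is a constant $C$ such that
$$p_j\le\binom j2N(j-1)\le(Ch(j))^j\qquad\text{for all }j\ge2.$$
The rational finite type invariants form a polynomial algebra on the primitive ones \cite{BN}. So $a_m$ is at most the sum of the products $p_{m_1}\cdots p_{m_s}$ over the partitions $m=m_1+\dots+m_s$ into parts $\ge2$. There are at most $2^m$ partitions, hence $a_m\le(2Ch(m))^m$. For large $m$ this is at most $m!/(\log m)^{\alpha m}$.
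\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:open}}\label{sec:A}

For a connected diagram $F$ of degree $k$, let $c(F)$ be the least size of a set of linear trees whose saturation contains $F$, and put $c(F)=\infty$ if there is no such set. For any triple we have $c(F)\le c(F')+c(F'')$. For a tree we have $c(F)\le2^k$ by Lemma \ref{lem:tree}.

A \emph{branch} is a rooted uni-trivalent tree all of whose other univalent vertices are legs. Its \emph{depth} is the least number of trivalent vertices between the root and a leg, so a single leg is a branch of depth $0$.

A \emph{comb} of length $n\ge1$ is a connected diagram with a path $z_1,\dots,z_n$ of trivalent vertices, subject to two conditions:
\begin{itemize}
\item each of the $n+2$ half-edges at these vertices which is not on the path either carries a branch or is joined to another such half-edge, forming a \emph{chord};
\item one branch at $z_1$ is singled out as the \emph{head}.
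\end{itemize}
The \emph{weight} $W$ of a comb is the product of the numbers $(\delta!)^2$, where $\delta$ ranges over the depths of its branches.

We first show by induction on $n$ that every comb satisfies
\begin{equation}\label{eq:comb}
c(F)\le2^k\,6^n\,W.
\end{equation}
If there is no chord, $F$ is a tree and \eqref{eq:comb} holds. Otherwise, let $\delta$ be the depth of the head. There are two cases.

\smallskip
\emph{Case 1: $z_1$ carries a second branch, of depth $\delta'$.} Then $n\ge2$, since there is a chord. The two branches and $z_1$ together form a branch at $z_2$, of depth $e+1$ where $e=\min(\delta,\delta')$. With this branch as head, $F$ is a comb of length $n-1$. The weight has been multiplied by at most $(e+1)^2/(e!)^2\le4$, so \eqref{eq:comb} follows by induction.

\smallskip
\emph{Case 2: a chord ends at $z_1$.} Let $z_j$ be its other end, and let $\pi$ be the cycle formed by the chord and the path from $z_1$ to $z_j$. Let $b$ be a leg of the head at depth $\delta$. Perform $\delta$ successive expansions along $\pi$, each time at the vertex which carries the branch containing $b$. We obtain $2^\delta$ diagrams in which $z_1$ is replaced by $\delta+1$ consecutive vertices of $\pi$. One of these vertices is adjacent to $b$, and the others carry branches. Now apply STU at $b$. Both new terms are connected, because the vertex adjacent to $b$ lies on a cycle.

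If $n=1$, the $2^{\delta+1}$ resulting diagrams are trees. Then \eqref{eq:comb} holds, since $2^{\delta+1}\le6(\delta!)^2$.

If $n\ge2$, then $j\ge2$. In exactly $\binom\delta i$ of the $2^\delta$ diagrams, $i$ of the new vertices lie between $b$ and the old path edge to $z_2$, and $\delta-i$ lie between $b$ and the old chord to $z_j$. After STU, these two groups become a branch of depth at most $i$ at $z_2$ and a branch of depth at most $\delta-i$ at $z_j$. Taking the first as head, we get combs of length $n-1$. The sum of their weights is at most
$$\frac W{(\delta!)^2}\cdot2\sum_{i=0}^\delta\binom\delta i\big(i!\,(\delta-i)!\big)^2=2W\sum_{i=0}^\delta\binom\delta i^{-1}\le6W.$$
So \eqref{eq:comb} again follows by induction.

\smallskip
Finally, let $F$ be any connected diagram of degree $k\ge2$. Start with the path formed by a leg and the adjacent trivalent vertex. As long as some trivalent vertex is missing from the path, some missing trivalent vertex is adjacent to it, by connectedness. If it is adjacent to the last vertex of the path, extend the path. Otherwise perform an expansion. Each step adds one trivalent vertex to the path.

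After at most $2k$ steps, we are left with at most $2^{2k}$ diagrams in which the path contains all the trivalent vertices. Each is a comb of length at most $2k$ and weight $1$, with the initial leg as head. By \eqref{eq:comb},
$$c(F)\le2^{2k}\cdot2^k\cdot6^{2k}=288^k.$$
This proves Lemma \ref{lem:open}. \qed

\end{document}
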